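\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\vn}{\vect{n}}
\newcommand{\vm}{\vect{m}}
\newcommand{\vi}{\vect{i}}
\newcommand{\vj}{\vect{j}}
\newcommand{\vk}{\vect{k}}
\newcommand{\vr}{\vect{r}}
\newcommand{\ve}{\vect{e}}
\newcommand{\vz}{\vect{0}}
\newcommand{\QSym}{\mathit{QSym}^{(l)}}
\newcommand{\kodd}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bd}{\mathsf{b}}
\newcommand{\cl}{\mathsf{z}}
\newcommand{\cone}{\mathsf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\app}{\,|\,}
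\DeclareMathOperator{\Pyr}{Pyr}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Multigraded Eulerian lattices and odd subalgebras]{Multigraded Eulerian lattices and integral forms of odd subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hsiao and Karaali [J.\ Algebraic Combin.\ 34 (2011), 451--506] showed that the flag enumerators of multigraded $\vk$-Eulerian posets lie in the $\vk$-odd subalgebra of the level $l$ quasisymmetric functions, and left open whether they span it. We prove that they span it over the integers, that lattices suffice, and that the box below $\vk$ may be replaced by any order ideal of $\NN^l$. In the Eulerian case convex polytopes suffice. In both settings, in rank at least three, every integer solution of the generalized Dehn--Sommerville relations that is correctly normalized and lies deep enough in the asymptotic cone is the flag vector of a single lattice or polytope.
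\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{S:intro}

The flag enumerator of an Eulerian poset is a peak quasisymmetric function, and every peak function is a linear combination of such enumerators. The first half of this statement expresses the generalized Dehn--Sommerville relations, and the second half says that there are no other linear relations. The theory of combinatorial Hopf algebras \cite{ABS06} makes the first half formal, since the peak algebra is terminal among Hopf algebras with an odd character. The second half requires the construction of enough posets.

Hsiao and Karaali \cite{HK11} extended the first half to posets whose rank function takes values in $\NN^l$. For each $\vk\in(\NN\cup\{\infty\})^l$ they defined the $\vk$-odd subalgebra $\kodd^{\vk}$ of the algebra $\QSym$ of level $l$ quasisymmetric functions, proved its universal property, and described it by equations \cite[Theorems 4.13 and 5.11]{HK11}. It contains the flag enumerator $\calF(P)$ of every $\vk$-Eulerian poset $P$. They suggested, but did not prove, that these enumerators span $\kodd^{\vk}$ \cite[Remark 5.15]{HK11}. We prove this in a stronger form. Let $K$ be any order ideal of $\NN^l$, for instance $\{\vn\mid\vn\le\vk\}$, and let $\kodd^K_\ZZ$ be the group of integer solutions of the Dehn--Sommerville relations indexed by $K$. Our main result (Theorem~\ref{T:main}) is that
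\[
\kodd^K_\ZZ=\operatorname{span}_\ZZ\{\calF(P)\mid P\text{ is a $K$-Eulerian multigraded lattice}\}.
\]
This determines all linear equations and all linear congruences satisfied by the flag numbers of $K$-Eulerian posets, and shows that lattices satisfy no additional ones.

Two further results sharpen this. When $K=\NN^l$, face lattices of convex polytopes suffice, and they do so over every commutative ring (Theorem~\ref{T:polytopes}). Moreover, in rank at least three we can pass from linear combinations to single objects. The asymptotic cone of the flag vectors of $K$-Eulerian lattices, or of polytopes, is convex and has the largest possible dimension, and all normalized integer solutions that lie deep enough inside it are flag vectors (Theorem~\ref{T:single}). We do not determine the inequalities that define these cones.

The closest earlier results concern the case $l=1$. Bayer and Billera \cite{BB85} found the relations for Eulerian posets and proved them complete by means of pyramids and bipyramids. Billera and Liu \cite{BL00} described the ideal of relations. The $\mathbf{cd}$-index \cite{BK91} gives integer coordinates on the solutions, and the calculus of pyramids and prisms in \cite{ER98,BER98} yields integral spanning sets. We therefore claim no novelty for the level one case of Theorem~\ref{T:polytopes}, and our use of commutators in its proof is modeled on \cite{BER98}. Ehrenborg \cite{Ehr01} introduced $k$-Eulerian posets and determined the linear span of their flag vectors over a field of characteristic zero; see also \cite[Proposition 5.14]{HK11}. Semigroups of face vectors built from connected sums, which we use for Theorem~\ref{T:single}, were studied by Ziegler \cite{Zie20}.

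The proof of the main theorem uses no basis of $\kodd^K_\ZZ$. Given an integer solution and a modulus, we glue together lattices of smaller rank to obtain a poset that is $K$-Eulerian up to that modulus. A branched cover turns this poset into a lattice without changing any count modulo the modulus, and we then correct the Euler characteristics one rank at a time. The cover rests on finite groups that reflect the connectivity of a graph. The existence of such groups is a theorem of Auinger, Bitterlich and Otto \cite{ABO}. We need their order to be a power of a prescribed prime, and we give a short self-contained proof of this version (Lemma~\ref{L:group}).

Section~\ref{S:background} fixes notation, and Section~\ref{S:main} states the main theorem and its consequences. The gluing and covering constructions are developed in Section~\ref{S:complexes} and assembled in Section~\ref{S:proof}. Section~\ref{S:polytopes}, which is independent of these, treats polytopes. Section~\ref{S:single} concerns realization by a single lattice or polytope.

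\section{Background on multigraded posets and flag enumeration}\label{S:background}

Fix $l\ge1$ and order $\NN^l$ componentwise. The \emph{weight} $|\vn|$ of $\vn\in\NN^l$ is the sum of its coordinates, and the vectors of weight one are the \emph{coordinate vectors}. Throughout, $K$ is a nonempty order ideal of $\NN^l$ and $R$ is a commutative ring. Our terminology follows \cite{HK11}, whose $\vk$-notions are the case $K=\{\vn\mid\vn\le\vk\}$.

\subsection{Multigraded posets}

A \emph{multigraded poset} is a finite graded poset $P$, with least element $\hat0$ and greatest element $\hat1$, together with an order-preserving map $\rho:P\to\NN^l$ such that $|\rho(x)|$ is the rank of $x$. Its \emph{multirank} is $\rho(\hat1)$. Intervals and Cartesian products of multigraded posets are multigraded. Any graded poset of rank $|\vn|$ can be given multirank $\vn$ by mapping it onto a maximal chain from $\vz$ to $\vn$.

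An interval is \emph{balanced} if it has equally many elements of even and of odd rank.

\begin{definition}
A multigraded poset is \emph{$K$-Eulerian} if all its intervals with multirank in $K\setminus\{\vz\}$ are balanced.
\end{definition}

Since $K$ is an order ideal, it is equivalent to ask that these intervals be Eulerian. Intervals and products of $K$-Eulerian posets are $K$-Eulerian. A \emph{multigraded polytope} is the face lattice of a convex polytope, possibly the empty one, with any multirank function. It is $K$-Eulerian for every $K$. We will use the following well-known fact.

\begin{lemma}\label{L:parity}
A graded poset of odd rank is balanced if all its proper intervals of positive rank are balanced.
\end{lemma}

\begin{proof}
Let $r$ be the rank function and $s=\sum_x(-1)^{r(x)}$. Summing $(-1)^{r(x)+r(y)}$ over all pairs $x\le y$ gives $s+1$ if we group the terms by $x$, and $1-s$ if we group them by $y$. Hence $s=0$.
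\end{proof}

\subsection{The algebra $\QSym$ and its odd subalgebras}

A \emph{vector composition} of $\vn$ is a sequence $\vect I=(\vi_1,\dots,\vi_p)$ of nonzero elements of $\NN^l$, called \emph{columns}, with sum $\vn$. Let $\calQ_R=\bigoplus_{\vn}\calQ_{R,\vn}$ denote $\QSym$ with coefficients in $R$. It has a basis of monomial functions $M_{\vect I}$, in which the product is the quasi-shuffle and the coproduct is deconcatenation. We write $f=\sum f_{\vect I}M_{\vect I}$ for its elements. The \emph{flag enumerator} of a multigraded poset is
\[
\calF(P)=\sum_{\hat0=x_0<x_1<\dots<x_p=\hat1}M_{(\rho(x_1)-\rho(x_0),\,\dots,\,\rho(x_p)-\rho(x_{p-1}))},
\]
and its coefficients are the \emph{flag numbers} of $P$. The map $\calF$ is a morphism of Hopf algebras \cite[\S3.2]{HK11}. In particular $\calF(P\times Q)=\calF(P)\calF(Q)$.

\begin{definition}
Let $\kodd^K_R=\bigoplus_{\vn}\kodd^K_{R,\vn}$ be the set of $f\in\calQ_R$ satisfying the \emph{generalized Dehn--Sommerville relations}
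\begin{equation}\label{E:DS}
\sum_{\vi+\vj=\vr}(-1)^{|\vi|}f_{(\vect I,\,\vj,\,\vi,\,\vect J)}=0
\end{equation}
for all $\vr\in K\setminus\{\vz\}$ and all vector compositions $\vect I,\vect J$. Here $\vi,\vj\in\NN^l$, and zero columns are deleted.
\end{definition}

For $K=\{\vn\mid\vn\le\vk\}$, the space $\kodd^K_\QQ$ is the $\vk$-odd subalgebra $\kodd^{\vk}$ \cite[Theorems 4.1 and 5.11]{HK11}. If $P$ is $K$-Eulerian then $\calF(P)\in\kodd^K_\ZZ$: fix a chain of type $(\vect I,\vr,\vect J)$, and use that its step of multirank $\vr$ is a balanced interval.

\subsection{The boundary operator}\label{SS:boundary}

For $u\in\calQ_R$, let $u\app\vi$ be obtained by appending the column $\vi\neq\vz$ to the index of every monomial function in $u$. Define a linear operator $\bd$ by $\bd(1)=0$ and $\bd(u\app\vi)=u$, and put $\cl=1+\bd$. For $\vn\ne\vz$, the operator $\bd$ is a bijection from $\calQ_{R,\vn}$ onto $\bigoplus_{\vm<\vn}\calQ_{R,\vm}$. Also
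\begin{equation}\label{E:bF}
\bd\calF(P)=\sum_{x<\hat1}\calF([\hat0,x]).
\end{equation}
Whenever a degree $\vn$ has been fixed, $\eps$ denotes multiplication by $(-1)^{|\vn|-|\vm|}$ in degree $\vm$.

\begin{lemma}\label{L:boundary}
Let $\vn\ne\vz$ and $f\in\kodd^K_{R,\vn}$. Then $\bd f\in\kodd^K_R$, and $(1+\cl\eps)\bd f$ vanishes in every degree $\vn-\vr$ with $\vr\in K\setminus\{\vz\}$.
\end{lemma}

\begin{proof}
The first claim consists of the relations \eqref{E:DS} with $\vect J$ nonempty. If $\vect I$ is a vector composition of $\vn-\vr$, then the coefficient of $M_{\vect I}$ in $(1+\cl\eps)\bd f$ is the left side of \eqref{E:DS} with $\vect J$ empty.
\end{proof}

\section{The integral $K$-odd subalgebra}\label{S:main}

Our main result is the following. Its proof occupies Sections~\ref{S:complexes} and~\ref{S:proof}.

\begin{theorem}\label{T:main}
For every order ideal $K\subseteq\NN^l$ and every $\vn\in\NN^l$, the abelian group $\kodd^K_{\ZZ,\vn}$ is generated by the flag enumerators of the $K$-Eulerian multigraded lattices of multirank $\vn$.
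\end{theorem}

\begin{corollary}\label{C:main}
The following hold.
\begin{enumerate}
\item[(a)] For every $\vk\in(\NN\cup\{\infty\})^l$, the algebra $\kodd^{\vk}$ is spanned by the flag enumerators of $\vk$-Eulerian lattices.
\item[(b)] $\kodd^K_\ZZ$ is a Hopf subalgebra of $\calQ_\ZZ$, and $\calF$ maps the integral Hopf algebra of $K$-Eulerian lattices onto it.
\item[(c)] Suppose that an integer linear form in the flag numbers is divisible by $m$ on all $K$-Eulerian lattices of multirank $\vn$. Then it is congruent modulo $m$, coefficient by coefficient, to an integer form that is a rational combination of the relations \eqref{E:DS}.
\end{enumerate}
\end{corollary}

\begin{proof}
The group $\kodd^K_{\ZZ,\vn}$ is a direct summand of $\calQ_{\ZZ,\vn}$ and spans $\kodd^K_{\QQ,\vn}$. Part (a) follows, and so does (b), because $K$-Eulerian lattices are closed under products and intervals. In (c), the restriction of the form $\alpha$ to $\kodd^K_{\ZZ,\vn}$ is $m\beta$ for an integer form $\beta$. Extend $\beta$ to $\calQ_{\ZZ,\vn}$. Then $\alpha-m\beta$ vanishes on $\kodd^K_{\QQ,\vn}$.
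\end{proof}

\begin{example}\label{Ex:two}
Let $l=1$, $K=\{0,1,2\}$ and $n=3$. The relations are $2f_{(1,2)}=f_{(1,1,1)}=2f_{(2,1)}$. They force $f_{(1,2)}=f_{(2,1)}$ over $\ZZ$, but $M_{(1,2)}$ satisfies them over $\FF_2$. Thus rational combinations are needed in Corollary~\ref{C:main}(c), and $K$-Eulerian posets need not span $\kodd^K_{\FF_2}$.
\end{example}

\section{Complexes and their branched covers}\label{S:complexes}

In this section we study the posets that can serve as the boundary of a $K$-Eulerian lattice of multirank $\vn$, exactly or up to a modulus. The degree $\vn\ne\vz$ is fixed.

\subsection{Definitions}

A \emph{complex} is a finite poset $Y$ with a map $\rho:Y\to\{\vm\in\NN^l\mid\vm<\vn\}$ that makes every principal ideal $\bar y=\{x\mid x\le y\}$ a $K$-Eulerian multigraded lattice. Each connected component of a complex has a least element. The \emph{corank} of $y$ is $|\vn-\rho(y)|$. Elements of corank one and two are \emph{facets} and \emph{ridges}. We call $y$ \emph{constrained} if $\vn-\rho(y)\in K$; every element above a constrained element is constrained. Put $\eps(y)=(-1)^{|\vn-\rho(y)|}$, and define the \emph{defect} of $y$ by
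\[
\delta(y)=1+\sum_{z\ge y}\eps(z).
\]
A facet has defect zero. A ridge has defect zero exactly when it lies below two facets and no more.

\begin{definition}
A complex \emph{has joins} if any two elements with an upper bound have a least upper bound. It is \emph{pure} if every element lies below a facet. A pure complex is \emph{closed} if every constrained element has defect zero. It is \emph{closed modulo $\mu$} if every constrained element has defect divisible by $\mu$ and every constrained ridge has defect zero.
\end{definition}

The connected closed complexes with joins are exactly the posets $P\setminus\{\hat1\}$, where $P$ is a $K$-Eulerian lattice of multirank $\vn$.

We need to keep track of how the lattices $\bar y$ fit together. Fix an infinite set $\Lambda$ of \emph{labels} and an element $o\in\Lambda$. A \emph{cell} is a $K$-Eulerian multigraded lattice, of any multirank, whose elements belong to $\Lambda$ and whose least element is $o$. Isomorphic cells are not identified. Let $\calU$ be the set of cells, with $d\le c$ when $d$ is a principal ideal of $c$. The interval below $c$ in $\calU$ is isomorphic to $c$. The free abelian group $\ZZ\calU$ is graded by multirank, and we define on it
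\[
\bd c=\sum_{d<c}d,\qquad \cl=1+\bd,
\]
together with $\eps$ as in \S\ref{SS:boundary}. By \eqref{E:bF}, the linear map $\calF:\ZZ\calU\to\calQ_\ZZ$ commutes with $\bd$. Let $\ZZ\calU_{\vn}$ be the component of degree $\vn$.

A \emph{labeling} of a complex $Y$ is a map $\lambda:Y\to\Lambda$ that sends minimal elements to $o$ and is injective on each principal ideal. It turns each $\bar y$ into a cell $\lambda(\bar y)$, and we put
\[
[Y]=[Y,\lambda]=\sum_{y\in Y}\lambda(\bar y)\in\ZZ\calU.
\]
If $c\le\lambda(\bar z)$, there is exactly one $y\le z$ with $\lambda(\bar y)=c$. Hence
\begin{equation}\label{E:defect}
(1+\cl\eps)[Y]=\sum_{y\in Y}\delta(y)\,\lambda(\bar y).
\end{equation}
An element $\phi\in\ZZ\calU$ supported in degrees less than $\vn$ is a \emph{cycle modulo $\mu$} if every constrained cell has coefficient divisible by $\mu$ in $(1+\cl\eps)\phi$. By \eqref{E:defect}, a labeled closed complex gives a cycle modulo every $\mu$.

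\begin{lemma}\label{L:relabel}
If $Y$ is a labeled closed complex with joins, then $[Y]\in\bd(\ZZ\calU_{\vn})$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is connected, with least element $\hat0$. If its labeling $\lambda$ is injective, adjoining a greatest element with a new label gives a cell $c$ of multirank $\vn$ with $\bd c=[Y]$.

In general, choose distinct new labels $\lambda'(y)$ for the elements $y\ne\hat0$. For $T\subseteq Y\setminus\{\hat0\}$, let $\lambda_T$ be the labeling that equals $\lambda$ on $T\cup\{\hat0\}$ and $\lambda'$ elsewhere. Put
\[
g(T)=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}\,[Y,\lambda_{T'}].
\]
M\"obius inversion gives $[Y,\lambda]=\sum_Tg(T)$. The cell $\lambda_{T'}(\bar y)$ depends only on $T'\cap\bar y$, so $g(T)=0$ unless $T\subseteq\bar y$ for some $y$. In that case $\lambda$ is injective on $T\cup\{\hat0\}$, so every $\lambda_{T'}$ with $T'\subseteq T$ is injective on $Y$.
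\end{proof}

\subsection{Attaching complexes}

Let $x$ be an element of a complex $Y$, and let $W$ be another complex containing $\bar x$ as a principal ideal. To \emph{attach} $W$ at $x$ is to form the union of $Y$ and $W$, identified along $\bar x$. The result is a complex. It has joins if $Y$ and $W$ do: two elements of $\bar x$ have the same join in $Y$ and in $W$, and for any other pair the upper bounds all lie in just one of $Y$ and $W$. Elements outside $\bar x$ keep the defects they had in $Y$ or $W$, while the defect of $z\le x$ increases by $\sum\eps(w)$, summed over $w\in W\setminus\bar x$ with $w\ge z$.

If $Y$ is labeled, we give the elements of $W\setminus\bar x$ distinct new labels. When several copies of $W$ are attached at $x$, we label all of them in the same way. Attaching $s$ copies then adds $s([W]-[\bar x])$ to $[Y]$.

\begin{lemma}\label{L:gadgets}
Let $x$ be an element of a complex.
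\begin{enumerate}
\item[(a)] There is a closed complex $W_x$ with joins that contains $\bar x$ as a principal ideal. If $x$ is constrained and has even corank, attaching $W_x$ at $x$ changes $\delta(x)$ by $-2$.
\item[(b)] Let $x$ be constrained, of even corank at least $4$. There is a pure complex $V_x$ with joins that contains $\bar x$ as a principal ideal, such that all constrained elements of $V_x\setminus\bar x$ have defect zero and attaching $V_x$ at $x$ changes $\delta(x)$ by $+4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take any multigraded polytope $B$ of multirank $\vn-\rho(x)$. Let $W_x$ be $\bar x\times B$ with its greatest element removed, and identify $\bar x$ with $\bar x\times\{\hat0\}$. If $x$ is constrained and has even corank, its defect in $W_x$ is $0=2+\sum_{w>x}\eps(w)$.

(b) Now let $B$ be a simplex with three vertices truncated. Its dimension is at least $3$, and the truncations create pairwise disjoint facets $d_1,d_2,d_3$. Let $W=W_x$ be as in (a), and put
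\[
c_i=(x,d_i),\qquad D_i=\{w\mid w<c_i\},\qquad W'=W\setminus\{c_1,c_2,c_3\}.
\]
The $c_i$ are facets of $W$, and $D_i\cap D_j=\bar x$ for $i\ne j$. The complex $W'$ is pure, because every proper face of $B$ other than the $d_i$ lies in a facet of $B$ other than the $d_i$.

Color the edges of the complete graph on four vertices properly with $1,2,3$. Take one copy of $W'$ for each vertex, and for each edge of color $i$ identify the two corresponding copies of $D_i$. This gives a pure complex $V_x$. An element of $\bar x$ lies in all four copies of $W'$, an element of $D_i\setminus\bar x$ lies in two, and every other element lies in one.

Suppose that $u_1,u_2\in V_x$ have an upper bound. Every upper bound lies in a copy of $W'$ that contains both $u_1$ and $u_2$, and in each such copy they have a join. If there are several such copies, then $u_1$ and $u_2$ both lie in $\bar x$, or both lie in the set $D_i$ shared by two copies. Their join then lies in $\bar x$ or $D_i$ as well, so it is the same in all these copies. Thus $V_x$ has joins.

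Let $w\notin\bar x$ be constrained. If $w$ lies in one copy only, its defect is the same as in $W$, namely zero. Suppose $w\in D_i$. The sum of $\eps$ over the elements $\ge w$ is $-1$ in $W$, hence $0$ in $W'$. It is $1$ in $D_i$, because $[w,c_i]$ is balanced. So in $V_x$ this sum is $0+0-1$, and $\delta(w)=0$. Finally, the sum of $\eps$ over the elements $>x$ is $-2+3=1$ in $W'$. It is $0$ in $D_i$, because $[x,c_i]$ is balanced and $\eps(x)+\eps(c_i)=0$. So in $V_x$ it is $4\cdot1-6\cdot0=4$.
\end{proof}

\subsection{Covers of graphs}

Let $\Gamma$ be a finite graph with oriented edges, multiple edges being allowed, and let $E$ be its edge set. Paths may traverse edges in either direction, and we read them as words in the free group on $E$. A homomorphism $\pi$ from this free group to a group $G$ defines a cover $\Gamma^\pi$ of $\Gamma$. Its vertices are the pairs $(v,g)$ with $g\in G$, and each edge $e$ from $v$ to $v'$ lifts to edges from $(v,g)$ to $(v',g\,\pi(e))$.

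Without the condition on the order of $G$, the next lemma follows from the main result of \cite{ABO}.

\begin{lemma}\label{L:group}
For every prime $q$ there is a homomorphism $\pi$ onto a finite $q$-group $G$ with the following property. If two paths from $v$ to $v'$ have the same image under $\pi$, then some path from $v$ to $v'$ with that image uses only edges that occur in both.
\end{lemma}

\begin{proof}
For each $A\subseteq E$ we define recursively a homomorphism $\pi_A$ from the free group on $E$ onto a finite $q$-group $G_A$, sending the letters outside $A$ to $1$. Let $G_\emptyset$ be trivial. For $e\in A$, define a homomorphism $\theta_{A,e}$ to the group $\FF_q[G_{A\setminus e}]\rtimes G_{A\setminus e}$, with product $(\alpha,g)(\beta,h)=(\alpha+g\beta,gh)$, by
\[
\theta_{A,e}(e)=(1,1),\qquad \theta_{A,e}(e')=(0,\pi_{A\setminus e}(e'))\quad\text{for }e'\ne e.
\]
Let $\pi_A=(\theta_{A,e})_{e\in A}$, and let $G_A$ be its image. The second coordinate of $\theta_{A,e}(w)$ is $\pi_{A\setminus e}(w)$. The first coordinate is a Fox derivative: each occurrence of $e^{\pm1}$ in $w$, preceded by the prefix $p$, contributes $\pm\pi_{A\setminus e}(p)$. We claim that
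\begin{equation}\label{E:retract}
\text{if $e\in A$ does not occur in $w$ and $\pi_{A\setminus e}(w)=1$, then $\pi_A(w)=1$.}
\end{equation}
We use induction on $|A|$. Clearly $\theta_{A,e}(w)$ is trivial. Let $e'\in A\setminus e$. By induction there is a homomorphism $G_{A\setminus\{e,e'\}}\to G_{A\setminus e'}$ that takes $\pi_{A\setminus\{e,e'\}}(p)$ to $\pi_{A\setminus e'}(p)$ for all words $p$ avoiding $e$. The induced homomorphism of semidirect products takes $\theta_{A\setminus e,e'}(w)$ to $\theta_{A,e'}(w)$, as one checks on the letters of $w$. The former is a coordinate of $\pi_{A\setminus e}(w)=1$, so the latter is trivial. This proves \eqref{E:retract}.

Take $\pi=\pi_E$. Let $\gamma$ and $u$ be paths from $v$ to $v'$ with $\pi(\gamma)=\pi(u)$, and let $e$ be an edge that occurs in $\gamma$ but not in $u$. It suffices to find a path $\gamma'$ with the same ends and image that uses only edges of $\gamma$ other than $e$, for we can then repeat the step.

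Lift $\gamma$ to the cover defined by $\pi_{E\setminus e}$, starting at $(v,1)$, and regard the lift as a $1$-chain over $\FF_q$. Its coefficients on the edges over $e$ are the coefficients of the first coordinate of $\theta_{E,e}(\gamma)=\theta_{E,e}(u)$, which is zero. The boundary of this chain is $(v',\pi_{E\setminus e}(\gamma))-(v,1)$, and the coefficients of the boundary sum to zero on each component of the support. Hence these two vertices coincide or are connected in the support. Projecting to $\Gamma$, we obtain a path $\gamma'$ from $v$ to $v'$ that uses only edges of $\gamma$ other than $e$, with $\pi_{E\setminus e}(\gamma')=\pi_{E\setminus e}(\gamma)=\pi_{E\setminus e}(u)$. Applying \eqref{E:retract} to $\gamma'u^{-1}$ gives $\pi(\gamma')=\pi(u)$.
\end{proof}

\subsection{Covers of complexes}

\begin{prop}\label{P:cover}
Let $Y$ be a labeled complex that is closed modulo $\mu$. There is a labeled complex $\widetilde Y$ that is closed modulo $\mu$, has joins, and satisfies $[\widetilde Y]\equiv[Y]\pmod\mu$.
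\end{prop}

\begin{proof}
Let $\Gamma$ be the following graph on the facets of $Y$. For each pair of distinct facets $y,y'$ and each $z$ below both, there is one edge between $y$ and $y'$, oriented arbitrarily; we call $z$ its \emph{tag}. For $z\in Y$, let $\Gamma_z$ consist of the facets $\ge z$ and the edges with tag $\ge z$. This subgraph is nonempty and connected. Choose a prime $q\equiv1\pmod\mu$, and take $\pi$ and $G$ from Lemma~\ref{L:group}.

Let $\widetilde Y$ be the set of pairs $(z,C)$, where $z\in Y$ and $C$ is a component of the preimage of $\Gamma_z$ in $\Gamma^\pi$. Put $(z,C)\le(z',C')$ when $z\le z'$ and $C\supseteq C'$. Given $(z',C')$ and $z\le z'$, there is exactly one such $C$. So the projection $\widetilde Y\to Y$ is an isomorphism on principal ideals, and $\widetilde Y$ is a complex with the multiranks and labels of $Y$ pulled back. Its facets are the vertices of $\Gamma^\pi$, and it is pure.

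Let $z\le z'$, and fix a facet $y\ge z'$. Let $H_z\supseteq H_{z'}$ be the subgroups of $G$ formed by the images of the closed paths at $y$ in $\Gamma_z$ and in $\Gamma_{z'}$. The vertices over $y$ in a component over $\Gamma_z$ form a coset of $H_z$, and likewise for $z'$. Hence there are $[G:H_z]$ elements over $z$, and each lies below $[H_z:H_{z'}]$ elements over $z'$. These indices are powers of $q$, so they are congruent to $1$ modulo $\mu$. Therefore $[\widetilde Y]\equiv[Y]$ and $\delta(z,C)\equiv\delta(z)$ modulo $\mu$. If $z$ is a constrained ridge, then $\Gamma_z$ is a single edge, and so is $C$. Thus $\widetilde Y$ is closed modulo $\mu$.

It remains to find joins. Let $u_1=(z_1,C_1)$ and $u_2=(z_2,C_2)$ lie below a facet $v$, and let $u=(w,C)$ be their join in the lattice $\bar v$. Then $u$ is a minimal upper bound of $u_1,u_2$ in $\widetilde Y$, and $w$ is a minimal upper bound of $z_1,z_2$ in $Y$. Let $v'$ be any facet above $u_1$ and $u_2$. The vertices $v$ and $v'$ are connected in $C_1$ and in $C_2$. By Lemma~\ref{L:group}, they are connected by a path all of whose tags lie above both $z_1$ and $z_2$.

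We follow the projection of this path to $\Gamma$. It starts at a facet $\ge w$. Whenever it is at a facet $y\ge w$, minimality makes $w$ the join of $z_1,z_2$ in $\bar y$. The next tag belongs to $\bar y$, so it is $\ge w$, and so is the next facet. Hence the projection stays in $\Gamma_w$, which means that $u\le v'$. By minimality, $u$ is the join of $u_1,u_2$ in $\bar v'$. Every upper bound of $u_1,u_2$ lies below some such $v'$, so $u$ is the least upper bound.
\end{proof}

\section{Realizing integer solutions by lattices}\label{S:proof}

We first show that cycles are boundaries, at the cost of a power of $2$ in the modulus. The main theorem then follows by induction on the weight.

\subsection{Cycles and boundaries}

\begin{prop}\label{P:fill}
Let $\vn\ne\vz$ and $m\ge1$. If $\phi$ is a cycle modulo $2^{|\vn|+1}m$, then $\phi\equiv\bd\psi\pmod m$ for some $\psi\in\ZZ\calU_{\vn}$.
\end{prop}

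\begin{proof}
Put $\mu=2^{|\vn|}m$, and write $\phi(c)$ for the coefficient of the cell $c$.

\emph{Step 1: a complex that is closed modulo $\mu$.} Let $X\subset\calU$ be the finite order ideal generated by the support of $\phi$. Let $X_0\subseteq X$ be the order ideal obtained by removing the facets and the constrained ridges. For each facet $y\in X$ choose a positive integer $a_y\equiv\phi(y)\pmod{2\mu}$. For a constrained ridge $x\in X$, the cycle condition says that $\sum_{y>x}a_y\equiv2\phi(x)\pmod{2\mu}$. So this sum equals $2a_x$ for an integer $a_x\ge0$ with $a_x\equiv\phi(x)\pmod\mu$.

Form a complex $Y_0$ from $X_0$ and $a_c$ copies of each $c\in X\setminus X_0$, as follows. A copy of $c$ lies above the same elements of $X_0$ as $c$ does. For each constrained ridge $x$, split the $2a_x$ copies of facets above $x$ into pairs, and put one copy of $x$ below each pair. Label each cell, and each copy of it, by the greatest element of that cell. The principal ideal of $c\in X_0$, or of a copy of $c\in X\setminus X_0$, then becomes the cell $c$.

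Modulo $\mu$, the difference $[Y_0]-\phi$ is supported on $X_0$. The elements $[\bar x]=\cl x$, for $x\in X_0$, form a basis of $\ZZ X_0$ by triangularity. So there are positive integers $s_x$ with $[Y_0]-\phi\equiv\sum_{x\in X_0}s_x[\bar x]\pmod\mu$. Attach $s_x$ copies of $W_x$ at each $x\in X_0$. This gives a pure complex $Y$ with
\begin{equation}\label{E:step1}
[Y]\equiv\phi+\sum_{x\in X_0}s_x[W_x]\pmod\mu.
\end{equation}
By construction, all constrained elements of $Y\setminus X_0$ have defect zero, and these include all constrained ridges of $Y$. By \eqref{E:step1}, $[Y]$ is a cycle modulo $\mu$. Each cell of $X_0$ comes from just one element of $X_0$, so \eqref{E:defect} shows that the constrained elements of $X_0$ have defect divisible by $\mu$. Thus $Y$ is closed modulo $\mu$.

\emph{Step 2: joins.} By Proposition~\ref{P:cover} we may replace $Y$ by a complex that is closed modulo $\mu$, still satisfies \eqref{E:step1}, and has joins.

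\emph{Step 3: removing the defects.} For $t=3,\dots,|\vn|$ in turn we modify $Y$, keeping it pure and with joins. Put $\nu=2^{|\vn|-t}m$. At the start of stage $t$, the constrained elements of corank less than $t$ will have defect zero, and all constrained elements will have defect divisible by $2\nu$. This holds for $t=3$.

If $t$ is odd, every constrained $x$ of corank $t$ already has defect zero. To see this, apply Lemma~\ref{L:parity} to $\{y\in Y\mid y\ge x\}$ with a greatest element adjoined. If $t$ is even and $x$ is constrained of corank $t$, write $\delta(x)=2\nu d$ and choose integers $\alpha,\beta\ge0$ with $d-\alpha+2\beta=0$. Attach $\nu\alpha$ copies of $W_x$ and $\nu\beta$ copies of $V_x$ at $x$. By Lemma~\ref{L:gadgets}, the defect of $x$ becomes zero, and all new constrained elements have defect zero. The only other defects that change belong to elements below $x$. These defects, and $[Y]$, change by multiples of $\nu$. Doing this for every such $x$ completes stage $t$.

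At the end $Y$ is closed and has joins, and \eqref{E:step1} holds modulo $m$. By Lemma~\ref{L:relabel}, both $[Y]$ and the $[W_x]$ lie in $\bd(\ZZ\calU_{\vn})$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

Write $\kodd_{\vn}=\kodd^K_{\ZZ,\vn}$ and $\kodd_{\le N}=\bigoplus_{|\vn|\le N}\kodd_{\vn}$. We claim that for all $N\ge0$ and $m\ge1$ there is a degree-preserving additive map $\sigma:\kodd_{\le N}\to\ZZ\calU$, taking $1$ to the one-element cell, such that
\begin{equation}\label{E:sigma}
\bd\sigma\equiv\sigma\bd\pmod m.
\end{equation}
This is clear for $N=0$. For $N>0$, take by induction such a map on $\kodd_{\le N-1}$ for the modulus $2^{N+1}m$. Let $|\vn|=N$, and let $f$ run through a basis of the free abelian group $\kodd_{\vn}$. By Lemma~\ref{L:boundary}, $\phi=\sigma\bd f$ is defined. Since $\sigma$ preserves degrees,
\[
(1+\cl\eps)\phi\equiv\sigma(1+\cl\eps)\bd f\pmod{2^{N+1}m},
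\]
and the same lemma shows that $\phi$ is a cycle modulo $2^{N+1}m$. Proposition~\ref{P:fill} gives $\psi\in\ZZ\calU_{\vn}$ with $\bd\psi\equiv\phi\pmod m$. Setting $\sigma f=\psi$ extends $\sigma$ to $\kodd_{\le N}$ and proves the claim.

Next, $\calF\sigma f\equiv f\pmod m$ for all $f\in\kodd_{\le N}$. This holds for $f=1$. If $f$ has degree $\vn\neq\vz$, then \eqref{E:sigma} and induction on $|\vn|$ give
\[
\bd\calF\sigma f=\calF\bd\sigma f\equiv\calF\sigma\bd f\equiv\bd f\pmod m,
\]
and $\bd$ is injective on $\calQ_{\ZZ/m,\vn}$.

Let $\Omega=\calF(\ZZ\calU_{\vn})\subseteq\kodd_{\vn}$ be the subgroup generated by $K$-Eulerian lattices. Since $\kodd_{\vn}\cap m\calQ_\ZZ=m\kodd_{\vn}$, we have shown that $\kodd_{\vn}=\Omega+m\kodd_{\vn}$ for every $m\ge1$. So $\kodd_{\vn}/\Omega$ is finitely generated and divisible, hence zero. \qed

\section{The specialization $K=\NN^l$}\label{S:polytopes}

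When all intervals are Eulerian, cycles can be filled in explicitly by coning. This gives a stronger result, whose analogue for general $K$ fails by Example~\ref{Ex:two}.

\begin{theorem}\label{T:polytopes}
Let $K=\NN^l$. For every commutative ring $R$, the module $\kodd^K_R$ is spanned by the flag enumerators of multigraded polytopes. It suffices to use the empty polytope and the polytopes obtained from a point by repeatedly taking pyramids and bipyramids.
\end{theorem}

Let $\Pi$ be the $R$-span of the flag enumerators of the polytopes just listed, with all their multirank functions. Let $\Pi_+$ be its part of nonzero degree. We construct two kinds of operators that preserve $\Pi_+$.

\subsection{Operators on the last column}

For $u$ of nonzero degree, let $u\odot\vj$ be obtained by adding $\vj$ to the last column of every index in $u$. Put $T_{\vz}u=u$, and for $\vj\ne\vz$ put
\[
T_{\vj}u=u\odot\vj+\bigl(1-(-1)^{|\vj|}\bigr)\,u\app\vj.
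\]

\begin{lemma}\label{L:T}
Every $T_{\vj}$ preserves $\Pi_+$.
\end{lemma}

\begin{proof}
Let $\ve,\ve'$ be coordinate vectors. The operator $\Pyr_{\ve}u=u\cdot M_{(\ve)}$ preserves $\Pi_+$, since the face lattice of a pyramid is a product with a two-element chain. The quasi-shuffle rule gives
\begin{equation}\label{E:pyr}
\Pyr_{\ve}(v\app\vi)=(\Pyr_{\ve}v)\app\vi+v\app(\vi+\ve)+v\app\vi\app\ve.
\end{equation}

Let $P$ be a nonempty multigraded polytope. The proper faces of its bipyramid are the proper faces $x$ of $P$ and two pyramids over each of them. Give these multiranks $\rho(x)$ and $\rho(x)+\ve$, and give the bipyramid multirank $\rho(\hat1)+\ve$. A chain in the bipyramid is a chain of $P$ in which $\ve$ is added to a column or inserted before a column. There are two choices of apex, except when $\ve$ is added to the last column. So the bipyramid has flag enumerator $(2\Pyr_{\ve}-T_{\ve})\calF(P)$, and $T_{\ve}$ preserves $\Pi_+$.

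For $u=v\app\vi$, expanding by \eqref{E:pyr} gives
\begin{align*}
(\Pyr_{\ve}T_{\ve'}-T_{\ve'}\Pyr_{\ve})u&=(T_{\ve'}u)\app\ve+u\app(\ve+\ve'),\\
T_{\ve}T_{\ve'}u&=2(T_{\ve'}u)\app\ve+2u\app(\ve+\ve')+u\odot(\ve+\ve').
\end{align*}
The second line minus twice the first is $T_{\ve+\ve'}u$, so $T_{\ve+\ve'}$ preserves $\Pi_+$. Finally, $T_{\vj+\vj'}=T_{\vj}T_{\vj'}$ whenever $|\vj|$ is even.
\end{proof}

\subsection{The cone operator}\label{SS:cone}

Fix $\vn\ne\vz$. For $\vm<\vn$, let $\vm^+$ be obtained by adding $1$ to the first coordinate in which $\vm$ is smaller than $\vn$. If $\vm\le\vm'<\vn$, then $\vm^+\le(\vm')^+$. Indeed, either the same coordinate is raised in both, or $\vm^+\le\vm'$. So if $P$ has multirank $\vm<\vn$, the pyramid $P\times\{0,1\}$ becomes a multigraded poset $\cone P$ of multirank $\vm^+$ under
\[
\rho(x,0)=\rho(x),\qquad \rho(x,1)=\rho(x)^+.
\]
Since $\bd$ is a bijection, we may define linear maps $\cone:\calQ_{R,\vm}\to\calQ_{R,\vm^+}$ for $\vm<\vn$ recursively by
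\begin{equation}\label{E:cone}
\bd\cone u=u+\bd u+\cone\bd u.
\end{equation}
By \eqref{E:bF} and induction, $\calF(\cone P)=\cone\calF(P)$. Hence $\cone$ maps the part of $\Pi$ of degree $\vm<\vn$ into $\Pi_+$.

\begin{proof}[Proof of Theorem~\ref{T:polytopes}]
We show by induction on $|\vn|$ that every $f\in\kodd^K_{R,\vn}$ lies in $\Pi$. The case $\vn=\vz$ is clear. Otherwise put $\phi=\bd f$. By Lemma~\ref{L:boundary} and induction, $\phi\in\Pi$ and $\cl\eps\phi=-\phi$. Equation \eqref{E:cone} says that $\cl\cone=(1+\cone)\cl$, and clearly $\eps\cone=-\cone\eps$. Therefore $\psi=-\cone\eps\phi\in\Pi_+$ satisfies
\[
(\cl-\eps)\psi=-(1+\cone)\cl\eps\phi-\cone\phi=\phi.
\]
Let $\psi_{\vm}$ be the component of $\psi$ of degree $\vm$, where $\vz<\vm\le\vn$. The definition of $T_{\vj}$ gives $\bd T_{\vn-\vm}\psi_{\vm}=(\cl-\eps)\psi_{\vm}$. So $f$ and $\sum_{\vm}T_{\vn-\vm}\psi_{\vm}$ have the same image under $\bd$, and they are equal. By Lemma~\ref{L:T}, $f\in\Pi$.
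\end{proof}

\section{Flag vectors of single lattices and polytopes}\label{S:single}

Fix $\vn$ with $|\vn|\ge3$. Every flag enumerator of multirank $\vn$ has $f_{(\vn)}=1$; we call a solution with this property \emph{normalized}. Differences of normalized solutions lie in
\[
L=\{f\in\kodd^K_{\ZZ,\vn}\mid f_{(\vn)}=0\}.
\]
Let $\calS$ be the set of flag enumerators of one of the following two classes:
\begin{enumerate}
\item[(i)] the $K$-Eulerian multigraded lattices of multirank $\vn$;
\item[(ii)] the multigraded polytopes of multirank $\vn$, in which case $K=\NN^l$.
\end{enumerate}
The \emph{asymptotic cone} $\calC\subseteq L\otimes\RR$ of $\calS$ is the set of limits of sequences $t_if_i$, where $f_i\in\calS$ and the positive reals $t_i$ tend to $0$. It is a closed cone.

\begin{theorem}\label{T:single}
In both cases $\calC$ is convex and has nonempty interior in $L\otimes\RR$. Let $\calC'$ be a closed cone such that $\calC'\setminus\{0\}$ lies in the interior of $\calC$, and let $f\in\kodd^K_{\ZZ,\vn}$ be normalized. Then all but finitely many elements of $f+(\calC'\cap L)$ belong to $\calS$.
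\end{theorem}

The proof rests on the following semigroup structure.

\begin{lemma}\label{L:semigroup}
There are $\kappa\in\kodd^K_{\ZZ,\vn}$ with $\kappa_{(\vn)}=-1$ and a subset $\Sigma\subseteq\calS+\kappa$ that is closed under addition, generates the group $L$, and generates a convex cone whose closure is $\calC$.
\end{lemma}

\begin{proof}
By Theorems~\ref{T:main} and~\ref{T:polytopes}, the differences of elements of $\calS$ generate $L$. Also, if $\Sigma\subseteq\calS+\kappa$ is closed under addition, then $\calC$ contains all positive rational combinations of elements of $\Sigma$, hence the closed convex cone they generate.

\emph{Case (i).} Given lattices $P$ and $Q$ of the class, attach $Q\setminus\{\hat1\}$ to $P\setminus\{\hat1\}$ at $\hat0$. The result is closed if $\vn\notin K$, and by Lemma~\ref{L:parity} also if $|\vn|$ is odd. Otherwise $\hat0$ has defect $-2$, and attaching one copy each of $W_{\hat0}$ and $V_{\hat0}$ makes the complex closed. Adjoin a greatest element. Every chain other than $\hat0<\hat1$ lies in exactly one of the pieces. So we obtain a $K$-Eulerian lattice with flag enumerator $\calF(P)+\calF(Q)+\kappa$, where $\kappa$ does not depend on $P$ and $Q$. The set $\Sigma=\calS+\kappa$ has all the required properties.

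\emph{Case (ii).} We use the map $\vm\mapsto\vm^+$ of \S\ref{SS:cone}. Call a facet \emph{standard} if it is a simplex and each of its faces of rank $r$ has the multirank obtained by applying this map $r$ times to $\vz$. Let $\calT$ be the class of multigraded polytopes of multirank $\vn$ with at least two standard facets.

After a projective transformation, two polytopes of the same dimension can be glued along simplex facets to form a convex polytope, their connected sum, whose proper faces are those of the two summands other than the common facet \cite[\S3.2]{RG96}. The connected sum of $P,Q\in\calT$ along standard facets lies in $\calT$. Its flag enumerator is $\calF(P)+\calF(Q)+\kappa$, where $\kappa$ depends only on $\vn$. So $\Sigma=\calF(\calT)+\kappa$ is closed under addition.

To \emph{stack} on a facet $y$, place a new vertex $v$ beyond $y$ and beneath all other facets. This replaces $y$ by the pyramids $v*x$ with $x<y$, and we give $v*x$ multirank $\rho(x)^+$. Now let $P$ be any multigraded polytope of multirank $\vn$, put $N=|\vn|$, and choose a maximal chain $y=y_{N-1}>\dots>y_0=\hat0$ below a facet $y$. Stack on $y$ with vertex $v_1$, then on $v_1*y_{N-2}$ with vertex $v_2$, then on $v_2*v_1*y_{N-3}$, and so on. After $N-1$ steps the new vertices span a standard facet. Stacking on it creates $N-1\ge2$ standard facets, so we reach a polytope $P'\in\calT$. The difference $\alpha=\calF(P')-\calF(P)$ depends only on the multigraded lattice $\bar y$ and the chosen chain. Each facet we stacked on is an iterated pyramid over a face of $y$. So the coefficients of $\alpha$ are bounded by the number of maximal chains of $\bar y$ times a constant depending on $N$.

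Apply this procedure to the pyramid $\cone\bar y$ at a facet other than $y$. We get $Q\in\calT$ that still has $y$ as a facet. Applying the procedure to $Q$ at $y$ gives $Q'\in\calT$ with $\calF(Q')-\calF(Q)=\alpha$. So the group generated by $\Sigma$ contains $\alpha$, and hence $\calF(P)+\kappa$. As $P$ was arbitrary, this group is $L$.

Finally, suppose that $t_i\calF(P_i)$ converges to a nonzero point of $\calC$. The number of maximal chains of $P_i$ tends to infinity, hence so does its number of facets. Choose in $P_i$ a facet with the fewest maximal chains. The corresponding difference $\alpha_i$ is then of smaller order than $\calF(P_i)$, so $t_i(\calF(P_i')+\kappa)$ has the same limit. Thus $\calC$ lies in the closure of the cone generated by $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:single}]
The first assertion follows from Lemma~\ref{L:semigroup}. By compactness of the unit sphere of $\calC'$, we can choose $s_1,\dots,s_p\in\Sigma$ that generate the group $L$ and generate a convex cone $\calC''$ containing $\calC'\setminus\{0\}$ in its interior. Every point of $\calC''\cap L$ is a nonnegative integer combination of the $s_i$ plus one of finitely many remainders, and each remainder is an integer combination of the $s_i$. Hence $s+(\calC''\cap L)\subseteq\Sigma$ when $s$ is a large enough multiple of $s_1+\dots+s_p$. Outside a bounded set, $f+\kappa+\calC'$ is contained in $s+\calC''$. So all but finitely many elements of $f+\kappa+(\calC'\cap L)$ lie in $\Sigma\subseteq\calS+\kappa$.
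\end{proof}

In particular the flag numbers satisfy no hidden congruences, linear or otherwise.

\begin{corollary}
Let $|\vn|\ge3$, and consider either class \textup{(i)} or class \textup{(ii)}. Every element of $L$ equals $\calF(P)-\calF(Q)$ for two members $P,Q$ of the class. For every $m\ge1$, every normalized element of $\kodd^K_{\ZZ,\vn}$ is congruent modulo $m$ to $\calF(P)$ for a single member $P$.
\end{corollary}

\begin{proof}
Choose $v\in L$ in the interior of $\calC$. Let $f$ be normalized and $g\in L$. By Theorem~\ref{T:single}, both $f+tmv$ and $f+g+tmv$ lie in $\calS$ for all large integers $t$.
\end{proof}

\begin{remark}
Theorem~\ref{T:single} reduces the description of flag vectors, away from the boundary of $\calC$, to the determination of $\calC$ itself. That problem is not solved here. For what is known about the analogous cone for Eulerian posets of level one, see \cite{BH01}.
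\end{remark}

\end{document}
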